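# Counting subvarieties of arbitrary codimension over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the subvarieties and effective cycles of dimension $m$ and large degree $d$ in projective space over any finite field. We obtain asymptotic formulas for all cycles, and for the irreducible, reducible, $s$-powerful, relatively irreducible, and nondegenerate ones. The relative errors decay exponentially in $d$, uniformly in the field. On an arbitrary projective variety we determine the exact growth rate. The proofs combine interpolation with a uniform bound on the number of divisor classes.

## 1 Introduction

Over a finite field $\mathbb F_q$, points and hypersurfaces are easy to count. For closed points, the answer goes back to Gauß on the line and is encoded in the zeta function in general. A hypersurface is a polynomial up to a scalar. Carlitz (1963) shows that almost all polynomials in several variables are irreducible. Von zur Gathen, Viola & Ziegler (2013) count the reducible, $s$-powerful, and relatively irreducible ones with exponentially small relative errors.

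Between dimension 0 and codimension 1, far less is known. The cycles of dimension $m$ and degree $d$ form a Chow variety, which has many components and no manageable description. Wan (1992) introduces the generating function for its numbers of rational points. Moriwaki (2004) proves that, on any projective variety of dimension greater than $m$, the logarithm of these numbers is $O(d^{m+1})$ and that this order is attained. He does not determine the constant.

Eisenbud & Harris (1992) compute the dimension of the Chow variety of curves in $\mathbb P^r$, and Lehmann (2017) proves their conjectured formula for all $m$; see also Azcue (1992). Lehmann also shows that the fastest growth of this dimension comes from classes of divisors on $(m+1)$-dimensional subvarieties. The dimension governs the number of points when $d$ is fixed and $q$ grows. In that regime, Cesaratto, von zur Gathen & Matera (2013) estimate the probability that a space curve is reducible. Their upper and lower bounds differ by a factor exceeding $d^{d^2}$. As far as we know, no asymptotic formula was available even for the number of curves of degree $d$ in $\mathbb P^3$ over $\mathbb F_2$.

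We give such formulas in every dimension and codimension and over every finite field. The central result, Theorem 4.2, is a counting version of Halphen's principle that extremal space curves lie on surfaces of small degree. Let $\beta_e(d)$ be the coefficient of $z^d$ in $(1-z)^{-2}(1-z^e)^{-m}$. Fix $e\ge1$ and $r\ge m+2$, and consider the absolutely irreducible $m$-dimensional subvarieties of degree $d$ in $\mathbb P^r$ that lie on no $(m+1)$-dimensional variety of degree less than $e$. For large $d$, their number is
$$q^{\beta_e(d)}\cdot (qd)^{O(1)}.$$
Since $\beta_e(d)\sim d^{m+1}/((m+1)!\,e^m)$, this reduces the problem, to any desired order, to counting divisors on finitely many varieties. We draw four consequences.

- On any projective variety, the number of $m$-dimensional subvarieties of degree at most $d$ is $q^{d^{m+1}/((m+1)!\,e^m)+O(d^m)}$, where $e$ is the least degree of an $(m+1)$-dimensional subvariety (Theorem 4.3). This determines Moriwaki's constant.
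- Almost every cycle in $\mathbb P^r$ is geometrically a sum of $m$-planes or a hypersurface in an $(m+1)$-plane. This holds uniformly in $q$, $r$, and $d$ (Theorem 5.2).
- The three approximations of von zur Gathen, Viola & Ziegler have analogs in every codimension (Theorem 6.1).
- The absolutely irreducible subvarieties that span $\mathbb P^r$ obey an explicit asymptotic formula. For curves it involves a theta series (Theorem 7.3).

The proof of the central result has two steps. In Section 3 we count divisors on a variety of bounded degree, using alterations to make the bound uniform in the variety and the field. In Section 4 we encode all other subvarieties by chains of hypersurface sections of least degree. Such chains are familiar from interpolation theory, see Chardin & Philippon (1999), and Couveignes (2020) uses small equations in a similar spirit to count number fields. We do not make the constants in our error terms explicit.

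## 2 Notation

We fix $m\ge1$. A *subvariety* is an integral closed subscheme over $\mathbb F_q$. Over $\overline{\mathbb F}_q$ it is reduced and consists of $k$ conjugate *geometric components*, defined over $\mathbb F_{q^k}$. It is *absolutely irreducible* if $k=1$ and *relatively irreducible* otherwise. A *cycle* is a sum of $m$-dimensional subvarieties with nonnegative integer coefficients. For $X\subseteq\mathbb P^r$ we write
$$C_d(X)\supseteq I_d(X)\supseteq A_d(X)$$
for the sets of cycles, of $m$-dimensional subvarieties, and of absolutely irreducible ones, contained in $X$ and of degree $d$. We omit $X$ when $X=\mathbb P^r$.

The letter $c$ denotes a positive constant that may change from one occurrence to the next. Neither $c$ nor the implied constants depend on $q$ or $d$.

For $e\ge1$ and $u=\lfloor d/e\rfloor$ we set
$$\beta_e(d)=[z^d]\frac1{(1-z)^2(1-z^e)^m}=\sum_{0\le j\le u}\binom{j+m-1}{m-1}(d-je+1),\qquad \gamma_e=\frac1{(m+1)!\,e^m}.\tag{2.1}$$
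Thus $\beta_e(d)$ counts the $\alpha\in\mathbb Z_{\ge0}^{m+1}$ with $\alpha_0+e(\alpha_1+\dots+\alpha_m)\le d$. It is nonincreasing in $e$, and
$$\gamma_ed^{m+1}\le\beta_e(d)\le\gamma_e(d+1+me)^{m+1},\qquad \beta_e(d)-\beta_e(d-1)=\binom{u+m}{m}>\frac de.\tag{2.2}$$
In particular, it is convex in $d$. We abbreviate
$$b(d)=\beta_1(d)=\binom{d+m+1}{m+1},\qquad P_d=P_d(q)=\frac{q^{b(d)}-1}{q-1}=\#C_d(\mathbb P^{m+1}).$$
The number $G_k=G_k(q)$ of $k$-planes in $\mathbb P^r$ lies between $q^{(k+1)(r-k)}$ and four times this power. We put $G_{-1}=1$.

**Fact 2.1.** *Let $Y\subseteq\mathbb P^r$ be a subvariety of dimension $k$ and degree $y$, with Hilbert function $H_Y$.*

(i) (Chardin 1989; Sombra 1997) *For $t\ge0$,*
$$\sum_{0\le i<\min(y,t+1)}\binom{t-i+k}{k}\le H_Y(t)\le y\binom{t+k}{k}.$$

(ii) (Bézout inequality) *If $Y'$ is a subvariety or a hypersurface of degree $y'$, then the degrees of the irreducible components of $Y\cap Y'$ sum to at most $yy'$.*

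(iii) *The linear span of $Y$ has dimension less than $y(k+1)$, and at most $y+k-1$ if $Y$ is absolutely irreducible.*

(iv) *A cycle is determined by its Chow form. Hence there are at most $q^{c(r,y)}$ effective cycles of given dimension and degree $y$ in $\mathbb P^r$. By* (iii), *there are at most $q^{c(k,y)\,r}$ choices for $Y$.*

The next statement follows by homogenization from the final corollary of von zur Gathen, Viola & Ziegler (2013).

**Fact 2.2.** *For $d\ge2$ we have $\#A_d(\mathbb P^{m+1})=P_d+O(q^{b(d-1)+m})$.*

## 3 Divisors on a variety of small degree

In this section, $Y\subseteq\mathbb P^r$ is a subvariety of dimension $m+1$ and degree $e$, and $Z\to Y$ is its normalization. We write $H$ for the hyperplane class. Divisors on $Z$ are Weil divisors, and the degree of $D$ is $D\cdot H^m$. All constants depend only on $m$ and $e$.

We first bound the size of one linear system, in the manner of Kollár & Matsusaka (1983).

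**Lemma 3.1.** *If $Y$ is absolutely irreducible and $D$ is a divisor of degree $d\ge0$ on $Z$, then $h^0(Z,D)\le\beta_e(d)$.*

*Proof.* We work over $\overline{\mathbb F}_q$. Let $\Gamma\subset Z$ be cut out by $m$ general hyperplanes. The singular locus of $Z$ has dimension at most $m-1$, so $\Gamma$ avoids it. By Bertini's theorem $\Gamma$ is irreducible. It is generically reduced, because $Z\to Y$ is birational, and it is a local complete intersection. Hence $\Gamma$ is an integral curve, and a line bundle of degree $t$ on it has at most $\max(0,t+1)$ independent sections.

If $\mathcal I$ is the ideal sheaf of $\Gamma$, then $\mathcal I^j/\mathcal I^{j+1}$ is a sum of $\binom{j+m-1}{m-1}$ copies of $\mathcal O_\Gamma(-jH)$. A nonzero section of $\mathcal O(D)$ vanishes to finite order along $\Gamma$. Filtering by this order gives
$$h^0(Z,D)\le\sum_{j\ge0}\binom{j+m-1}{m-1}\,h^0(\Gamma,D-jH)\le\beta_e(d).\qquad\square$$

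Next we bound the number of linear systems. No hypothesis on the singularities or the characteristic is needed.

**Lemma 3.2.** *If $Y$ is absolutely irreducible, then the effective divisors of degree $d\ge1$ on $Z$ lie in at most $(qd)^c$ linear equivalence classes.*

*Proof.* We pass to a smooth cover taken from a bounded family, count classes there, and descend.

*The cover.* By Fact 2.1(iii) we may assume $r=e+m$. The geometrically integral subschemes of $\mathbb P^r$ of dimension $m+1$ and degree $e$, over all fields, have only finitely many Hilbert polynomials (Kleiman 1971, Corollaire 6.11). They are therefore parametrized by a scheme $B$ of finite type over $\mathbb Z$, open in the Hilbert scheme.

Consider the geometric fiber at a generic point of $B$. By de Jong (1996, Theorem 4.1), it is the image of a connected smooth projective variety under a generically étale morphism. On that variety we choose a very ample divisor whose difference with the canonical divisor is ample. These data are defined over a finite extension of the residue field. They spread out, with the stated properties in every fiber, over a finite surjective cover of a neighborhood of the generic point. By Noetherian induction, finitely many such families cover $B$.

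Thus, over a field $\mathbb F_{q'}$ with $q'\le q^c$, our $Y$ has a generically étale cover $\pi\colon Y'\to Y$ from one of these families. Here $Y'$ is smooth, projective, and geometrically connected, and it carries a very ample $L$ with $L-K_{Y'}$ ample. The numbers
$$N=\deg\pi,\qquad \pi^*H\cdot L^m,\qquad L^{m+1},\qquad b_2(Y')$$
are bounded, where $b_2$ is the second $\ell$-adic Betti number. In each family, the scheme $\operatorname{Pic}^\tau$ of numerically trivial line bundles is of finite type (Kleiman 2005, Theorems 9.6.3 and 9.6.16). So $Y'$ has at most $q^c$ numerically trivial line bundles over $\mathbb F_{q'}$.

*Classes on the cover.* The numerical classes of divisors on $Y'$ form a lattice of rank at most $b_2(Y')$. By the Hodge index theorem (for the case of equality see Kleiman 2005, Theorem 9.6.3), the integral quadratic form
$$\Phi(E)=2(E\cdot L^m)^2-(L^{m+1})(E^2\cdot L^{m-1})$$
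is positive definite on this lattice.

Let $E$ be effective with $E\cdot L^m\le\delta$, where $\delta\ge1$. Over $\overline{\mathbb F}_q$, restrict $E$ to a smooth surface $S$ cut out by $m-1$ general members of $|L|$, and write $E|_S=\sum a_i\Gamma_i$ with distinct integral curves $\Gamma_i$. Since $K_S=(K_{Y'}+(m-1)L)|_S$, adjunction gives
$$\Gamma_i^2\ge-2-K_S\cdot\Gamma_i\ge-(m+2)\,L\cdot\Gamma_i.$$
Hence $E^2\cdot L^{m-1}\ge\sum a_i^2\Gamma_i^2\ge-(m+2)\delta^2$, and $\Phi(E)=O(\delta^2)$. Distinct lattice points have distance at least 1 in the norm $\sqrt\Phi$. By comparing volumes, there are at most $(c\delta)^{c}$ possible numerical classes for $E$. Thus there are at most $(q\delta)^c$ possible linear equivalence classes over $\mathbb F_{q'}$.

*Descent.* The map $\pi$ factors through $Z$. Let $U$ be the open part of $Z$ where $Z$ is smooth and $\pi$ is finite, and hence flat. Its complement has codimension at least 2. Put $U'=\pi^{-1}(U)$. For an effective divisor $D$ of degree $d$ on $Z$, let $D'$ be the closure of $\pi^*(D|_U)$ in $Y'$.

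The image in $Y$ of a prime divisor of degree $d_i$ is the zero set of forms of degree $d_i$, and one of these does not vanish on $Y$. Multiplying such forms, we find a form $f$ of degree $d$ with $D\le\operatorname{div}f$ on $Z$. Therefore $D'\cdot L^m\le d\,(\pi^*H\cdot L^m)=O(d)$, and the divisors $D'$ lie in at most $(qd)^c$ classes.

By Hilbert's Theorem 90, the class group of $Z$ embeds into $\operatorname{Pic}(U_{\overline{\mathbb F}_q})$. It remains to bound the kernel of $\pi^*\colon\operatorname{Pic}U\to\operatorname{Pic}U'$ over $\overline{\mathbb F}_q$. Let $K\subseteq K'$ be the function fields. Regular functions on $U'$ are constant, since their characteristic polynomials have coefficients in $\mathcal O(U)=\overline{\mathbb F}_q$. If $\pi^*E=\operatorname{div}\varphi$, then $\varphi^N/\operatorname{Norm}(\varphi)$ is a unit on $U'$, and so $\varphi^N\in K$. The coset $\varphi K^\times$ determines the class of $E$. As $K'/K$ is separable, this coset is in turn determined by the $N$th roots of unity $\tau(\varphi)/\varphi$, where $\tau$ runs through the $N$ embeddings of $K'$ over $K$ into its algebraic closure. So the kernel has at most $N^N$ elements. $\square$

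**Proposition 3.3.** *Let $Y$ have $k$ geometric components, and let $d\ge1$.*

(i) *There are at most $(qd)^cq^{\beta_e(d+k-1)}$ effective divisors of degree $d$ on $Z$. The same bound holds for $\#I_d(Y)$.*

(ii) *We have $\#A_d(Y)\le(qd)^cq^{\beta_e(d)}$. This set is empty if $k\ge2$ and $d>e^2$.*

(iii) *If $k=1$, then at most $(qd)^cq^{\beta_e(d)-d/e}$ effective divisors of degree $d$ on $Z$ fail to be absolutely irreducible.*

*Proof.* (i) The scheme $Z$ is the normalization of one geometric component, which has degree $e/k$ over $\mathbb F_{q^k}$. Our divisors have degree $d/k$ over that field. The two lemmas bound their number by $(q^kd)^cq^{k\beta_{e/k}(d/k)}$. We have $k\le e$, and (2.1) gives $k\beta_{e/k}(d/k)\le\beta_e(d+k-1)$.

For the second claim, project $Y_{\overline{\mathbb F}_q}$ finitely and birationally onto a reduced hypersurface of degree $e$. The projection is an isomorphism over the smooth points of the hypersurface. A general linear combination of the partial derivatives of its equation thus vanishes on the singular locus of $Y$, but on no geometric component of $Y$. So for $d>e^2$, no $V\in I_d(Y)$ lies in the singular locus, and $V$ is the image of a prime divisor of degree $d$ on $Z$. For $d\le e^2$ we use Fact 2.1(iii) and (iv).

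(ii) An absolutely irreducible $V\subset Y$ lies on all geometric components of $Y$. If $k\ge2$, this forces $d\le e^2$ by the Bézout inequality, and then Fact 2.1 applies again. If $k=1$, we use (i).

(iii) By (i) and the convexity of $\beta_e$, at most $(qd)^cq^{\beta_e(1)+\beta_e(d-1)}$ of the divisors are sums of two nonzero effective ones. This suffices by (2.2). A relatively irreducible divisor with $n\ge2$ geometric components is determined by a divisor of degree $d/n$ over $\mathbb F_{q^n}$. These number at most $d^cq^{n\beta_e(d/n)+cn}$, and the exponent of $q$ is at most $\gamma_ed^{m+1}/2+O(d^m)$. Summing over $n$ completes the proof. $\square$

## 4 Subvarieties of arbitrary codimension

Let $X\subseteq\mathbb P^r$ be a subvariety of dimension greater than $m$. For $V\in I_d(X)$ we define
$$\sigma_X(V)=\min\{\deg Y:\ Y\text{ is a subvariety of dimension }m+1\text{ with }V\subset Y\subseteq X\}.$$
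When this number is large, $V$ has a short description.

**Lemma 4.1.** *There is a constant $c_0$, depending only on $m$, such that for all $S,d\ge1$,*
$$\#\{V\in I_d(X):\sigma_X(V)\ge S\}\le(\deg X)^r\,q^{\,c_0\left(d^{m+1}/S^m+r^2d^{1+m/2}\right)}.$$

*Proof.* Given $V$, we construct subvarieties
$$X=Y_n\supset Y_{n-1}\supset\dots\supset Y_m=V,\qquad\dim Y_k=k.$$
For $k>m$, let $f_k$ be a form over $\mathbb F_q$ of least degree $a_k$ that vanishes on $V$ but not on $Y_k$. Let $Y_{k-1}$ be an irreducible component of $Y_k\cap\{f_k=0\}$ containing $V$.

Fix $k$, and write $Y=Y_k$, $a=a_k$, and $y=\deg Y$. By the minimality of $a$,
$$H_Y(a-1)=H_V(a-1)\le d\binom{a-1+m}{m}\le da^m.\tag{4.1}$$
If $k\ge m+2$, the first summand in Fact 2.1(i) gives $H_Y(a-1)\ge\binom{a+m+1}{m+2}$. If $k=m+1$, the summands for $0\le i<a$ decrease and add up to $\binom{a+m+1}{m+2}$, so that
$$H_Y(a-1)\ge\frac{\min(y,a)}{a}\binom{a+m+1}{m+2}.$$
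Moreover,
$$\binom{a+m+1}{m+2}\ge\frac{a^2}{(m+2)^2}\binom{a-1+m}{m}.$$
Comparison with (4.1) leaves two possibilities.

- We have $a\le(m+2)\sqrt d$. Then $H_Y(a)\le(r+1)H_Y(a-1)=O(rd^{1+m/2})$ by (4.1).
- We have $k=m+1$ and $ya\le(m+2)^2d$. Then $y\ge S$, and $H_Y(a)\le y(a+1)^{m+1}=O(d^{m+1}/S^m)$.

In both cases $a\le(m+2)^2d$.

Now $Y_{k-1}$ is determined by $Y_k$, the integer $a_k$, the residue of $f_k$ modulo the ideal of $Y_k$, and the choice of a component. There are $q^{H_{Y_k}(a_k)}$ residues. By the Bézout inequality there are at most $\deg X\cdot((m+2)^2d)^r$ components. The chain has at most $r$ steps, and the second possibility occurs only in the last one. Multiplying these bounds proves the lemma. $\square$

**Theorem 4.2.** *Let $X\subseteq\mathbb P^r$ be a subvariety of dimension greater than $m$, and let $e\ge1$. There is a constant $c$, depending only on $r$, $e$, and $\deg X$, with the following properties.*

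(i) $\#\{V\in A_d(X):\sigma_X(V)\ge e\}\le(qd)^c\,q^{\beta_e(d)}$.

(ii) $\#\{V\in I_d(X):\sigma_X(V)\ge e\}\le q^{\gamma_ed^{m+1}+cd^m}$.

(iii) *If $X=\mathbb P^r$ with $r\ge m+2$, and $d\ge c$, then the set in* (i) *has at least $q^{\beta_e(d)-2}$ elements.*

*Proof.* Choose $S\ge e$, depending only on $m$ and $e$, with $c_0/S^m\le\gamma_e/2$. We apply Lemma 4.1 to the $V$ with $\sigma_X(V)\ge S$. Every other $V$ under consideration lies on an $(m+1)$-dimensional $Y$ with $e\le\deg Y<S$. There are at most $q^{cr}$ such $Y$, and Proposition 3.3(ii) applies to each. The set in (i) therefore has at most
$$(q^rd)^c\,q^{\beta_e(d)}+(\deg X)^r\,q^{\beta_e(d)/2+cr^2d^{1+m/2}}\tag{4.2}$$
elements, where $c$ depends only on $m$ and $e$. Since $1+m/2<m+1$, this proves (i). Using Proposition 3.3(i) instead, we obtain (ii).

For (iii), let $Y$ be the hypersurface $x_0^{e-1}x_2=x_1^e$ in $\mathbb P^{m+2}\subseteq\mathbb P^r$. Its normalization is the weighted projective space $\mathbb P(1,1,e,\dots,e)$, by the map
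$$(v:w:y_1:\dots:y_m)\mapsto(v^e:v^{e-1}w:w^e:y_1:\dots:y_m),$$
which is an isomorphism where $v\ne0$. The forms of weighted degree $d$ define at least $q^{\beta_e(d)-1}$ divisors of degree $d$. For large $d$, at least half of them are absolutely irreducible, by Proposition 3.3(iii). Their images are distinct members $V$ of $A_d(Y)$. For $d>e^2$, the Bézout inequality gives $\sigma_X(V)=e$. $\square$

A subvariety of degree $d>e^2$ lies on at most one $(m+1)$-dimensional $Y$ of degree at most $e$. Thus, for every fixed $e$ and $d>e^2$,
$$\#A_d(X)=\sum_{\substack{Y\subseteq X,\ \dim Y=m+1\\ \deg Y<e}}\#A_d(Y)+O\big((qd)^cq^{\beta_e(d)}\big).\tag{4.3}$$
By (iii), the exponent $\beta_e(d)$ is best possible up to an additive constant.

We now determine the growth rate on an arbitrary ambient space.

**Theorem 4.3.** *Let $X$ be a projective scheme over $\mathbb F_q$ of dimension greater than $m$, and measure degrees by an ample line bundle $H$. Let $e$ be the least degree of an $(m+1)$-dimensional subvariety of $X$. Then the number of cycles of degree at most $d$ on $X$ and the number of $m$-dimensional subvarieties of degree at most $d$ are both*
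$$q^{\,d^{m+1}/((m+1)!\,e^m)+O(d^m)}.$$
*All but $q^{\gamma_{e+1}d^{m+1}+O(d^m)}$ of these subvarieties lie on an $(m+1)$-dimensional subvariety of degree $e$. The implied constants depend on $X$ and $H$.*

*Proof.* Replacing $H$ by $tH$ multiplies the degrees in dimensions $m$ and $m+1$ by $t^m$ and $t^{m+1}$, and leaves $d^{m+1}/e^m$ unchanged. So we may embed $X$ by a multiple of $H$ and apply Theorem 4.2(ii) to its irreducible components of dimension greater than $m$. The other components contribute finitely many subvarieties. This gives $\#I_j(X)\le q^{\gamma_ej^{m+1}+cj^m}$, and also the last claim. The exponent is superadditive in $j$, and $d$ has at most $2^d$ partitions. Hence
$$\#C_d(X)\le q^{\gamma_ed^{m+1}+cd^m},\tag{4.4}$$
and both upper bounds follow.

For the lower bounds, we may assume that $H$ is very ample and $d=ea$ with an integer $a$. Take an $(m+1)$-dimensional $Y\subseteq X$ of degree $e$. The $q^{H_Y(a)}-1$ nonzero residues of forms of degree $a$ cut out divisors of degree $d$ on its normalization, and each divisor arises at most $q^e$ times. The image cycle on $Y$ determines the divisor, except for its multiplicities along the finitely many prime divisors over the singular locus of $Y$. These multiplicities are at most $d$. Since $H_Y(a)=\gamma_ed^{m+1}+O(d^m)$, we find
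$$\#C_d(X)\ge q^{\gamma_ed^{m+1}-cd^m}.\tag{4.5}$$

Let $T$ be a constant and $d\ge3T$. A cycle of degree $d$ with no component of degree greater than $d-T$ is a sum of two cycles of degree at least $T$. By (4.4) and convexity, there are at most
$$d\,q^{\gamma_e\left(T^{m+1}+(d-T)^{m+1}\right)+2cd^m}$$
of these. For a suitable $T$ and all large $d$, this is less than half of the bound (4.5). Each remaining cycle is a subvariety plus one of boundedly many cycles of degree less than $T$. This gives the lower bound for subvarieties. $\square$

In particular, the zeta function $\sum_d\#C_d(X)\,z^{d^{m+1}}$ of Moriwaki (2004) has radius of convergence exactly $q^{-\gamma_e}$.

## 5 Cycles in projective space

In this section $r>m$ may vary, and all constants depend only on $m$. Let
$$g=(m+1)(r-m),\qquad g'=(m+2)(r-m-1)$$
be the dimensions of the Grassmannians of $m$-planes and of $(m+1)$-planes.

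We call a cycle *linear* if all its geometric components are $m$-planes. Linear cycles correspond to effective zero-cycles on the first Grassmannian. Writing $G_m=\sum_i\nu_iq^{g-i}$, the number of linear cycles of degree $d$ is therefore
$$\Lambda_d=[z^d]\prod_{0\le i\le g}(1-q^{g-i}z)^{-\nu_i}.$$
Here $\nu_0=1$, and $\nu_i\le(i+1)^m$ because $\nu_i$ counts certain partitions of $i$ into at most $m+1$ parts. Consequently,
$$q^{gd}\le\Lambda_d\le q^{gd}\prod_{i\ge1}(1-q^{-i})^{-(i+1)^m}=O(q^{gd}).\tag{5.1}$$

**Lemma 5.1.** *Let $j\ge2$. The number of $V\in A_j$ is at most*

(i) *$8q^{g'+b(j)-1}$, for those whose span has dimension $m+1$;*

(ii) *$q^{2g+\gamma_2j^{m+1}+O(j^m)}$, for those whose span has dimension $m+2$;*

(iii) *$q^{g(j+1)/2+\gamma_3j^{m+1}+O(j^m)}$, for those whose span is larger.*

*The last two cases occur only for $j\ge3$.*

*Proof.* In (i), the number is at most $G_{m+1}P_j$. In (ii), there are $G_{m+2}\le4q^{2g}$ possible spans, and we apply Theorem 4.2(i) with $e=2$ inside each. The last sentence is Fact 2.1(iii).

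For (iii) we project $V$ to a space of small dimension. A random linear form over $\mathbb F_q$ vanishes on a given subvariety with probability at most $1/2$. So for any list of at most $j$ subvarieties, there are at most $1+\log_2j$ linear forms whose common zero set contains none of them. A linear section of $V$ has at most $j$ components. After $m+1$ rounds we thus have $O(\log j)$ linear forms without a common zero on $V$.

These forms define a finite morphism of degree at most $j$ from $V$ onto its image. If it is not birational, adjoining a suitable coordinate enlarges the function field of the image, and so at least halves the degree. We repeat this as long as necessary, and finally adjoin $m+4$ forms that are linearly independent on $V$. The result is a finite birational morphism $V\to V'\subset\mathbb P^k$. Padding with zero forms, we may take $k=O(\log j)$ to depend only on $j$.

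The variety $V'$ is absolutely irreducible of degree $j$, and its span has dimension at least $m+3$. So $\sigma_{\mathbb P^k}(V')\ge3$ by Fact 2.1(iii). By (4.2), there are at most $q^{\gamma_3j^{m+1}+O(j^m)}$ choices for $V'$.

We recover $V$ as the image of the normalization of $V'$ under $r+1$ sections of $\mathcal O(1)$. The space of these sections has dimension at most $j+m$, by Fact 2.1(iii) applied to the image under the complete linear system. It remains to note that $r+1=g/(m+1)+m+1$, so that $(r+1)(j+m)\le g(j+1)/2+O(j)$. $\square$

**Theorem 5.2.** *For $r>m$ and $d\ge2$, let*
$$\lambda=\max\Big\{g,\ \frac{g'+b(d)-1}{d}\Big\}.$$
*Apart from finitely many pairs $(r,d)$, which depend only on $m$, we have for every $q$*
$$\#C_d=(\Lambda_d+G_{m+1}P_d)\,\big(1+O(q^{-\lambda/4})\big).$$
*Moreover, all but a fraction $O(q^{-\lambda/4})$ of the cycles are either linear or absolutely irreducible hypersurfaces in an $(m+1)$-plane.*

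*Proof.* Since $\lambda\ge\max\{g,\gamma_1d^m\}$, we may assume that $\lambda$ is large. We claim that for $2\le j\le d$ each bound in Lemma 5.1 is at most $8q^{\lambda j-\lambda/3}$, with the single exception of (i) for $j=d$. The bounds (ii) and (iii) are needed only for $j\ge3$.

We have $\gamma_1j^{m+1}\le\lambda j$ and $j^m=O(\lambda)$. So the exponents in (ii) and (iii) are at most $\lambda(j/2+O(1))$ and $\lambda(5j/6+O(1))$. This proves the claim when $j$ exceeds a constant. For bounded $j\ge3$, both exponents are at most $\lambda(j-1)+O(1)$, which also suffices.

For (i), we must show that the concave function
$$\psi(j)=\lambda j-g'-b(j)+1$$
is at least $\lambda/3$ for $2\le j\le d-1$. As $g'\le3\lambda/2$, we have $\psi(j)\ge\lambda/2-O(1)$ for $2\le j\le7$. It remains to check $j=d-1$ when $d\ge9$. If $\binom{d+m}{m}\ge4\lambda/3$, then $\psi(d)\ge0$ gives
$$\psi(d-1)=\psi(d)-\lambda+\binom{d+m}{m}\ge\frac\lambda3.$$
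Otherwise $b(d-1)=\frac d{m+1}\binom{d+m}{m}<2\lambda d/3$, and $\psi(d-1)\ge\lambda(d/3-5/2)\ge\lambda/2$. This proves the claim.

Call an $m$-dimensional subvariety of degree at most $d$ *exceptional* if it is neither linear nor an absolutely irreducible hypersurface of degree $d$ in an $(m+1)$-plane. If it has $k$ geometric components of degree $j$, it is determined by one of them. The claim, applied over each $\mathbb F_{q^k}$, gives
$$\Omega:=\sum_{V\text{ exceptional}}q^{-\lambda\deg V}\le\sum_{2\le j\le d}\ \sum_{k\ge1}24\,q^{-k\lambda/3}=O(q^{-\lambda/4}),$$
because $d=O(\lambda)$.

A cycle of degree $d$ that is of neither kind named in the theorem is a linear cycle plus a nonempty sum of exceptional subvarieties. By (5.1) and $g\le\lambda$, the number of such cycles is
$$O(q^{\lambda d})\,(\Omega+\Omega^2+\cdots)=O(q^{\lambda d-\lambda/4}).$$
The cycles of the two named kinds number $\Lambda_d+G_{m+1}\cdot\#A_d(\mathbb P^{m+1})$. By Fact 2.2, replacing the last factor by $P_d$ costs $O(q^{g'+b(d-1)+m})$. This exponent is at most $\lambda d-\lambda/2+O(1)$, by $\psi(d-1)\ge0$ if $d\ge3$ and by $g'\le3\lambda/2$ if $d=2$. Finally, $\Lambda_d+G_{m+1}P_d\ge q^{\lambda d}$. $\square$

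The number $\lambda d$ is the dimension of the Chow variety found by Eisenbud & Harris (1992) and Lehmann (2017). For curves and $q\to\infty$, Cesaratto, von zur Gathen & Matera (2013) find a threshold at $d=4r-8$. It persists over every fixed field.

**Corollary 5.3.** *Let $m=1$ and let $r$ be sufficiently large. For every $q$, a uniformly random cycle of degree $d$ in $\mathbb P^r$ is absolutely irreducible with probability $O(q^{-(r-1)/2})$ if $2\le d\le4r-9$, and with probability $1-O(q^{-(r-1)/2})$ if $d\ge4r-8$.*

*Proof.* We have $\lambda\ge2(r-1)$. Up to a bounded factor, $G_2P_d/\Lambda_d$ equals $q^\Delta$ with $\Delta=d(d-4r+7)/2+3(r-2)$. In the first range $\Delta\le3-r$, and in the second $\Delta\ge r-2$. $\square$

## 6 Reducible, powerful, and relatively irreducible cycles

From now on $r$ is fixed, and constants may depend on it. Let $R_d=C_d\setminus I_d$ and $E_d=I_d\setminus A_d$ be the sets of reducible and of relatively irreducible cycles. For fixed $s\ge2$, let $Q_{d,s}\subseteq C_d$ be the set of *$s$-powerful* cycles, those in which some component has multiplicity at least $s$.

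**Theorem 6.1.** *Let $r>m$ and $s\ge2$. With constants depending only on $r$ and $s$, the following hold for all $q$ and all $d\ge c$.*

(i) *Each of $\#C_d$, $\#I_d$, and $\#A_d$ equals $G_{m+1}P_d\,\big(1+O(q^{-\binom{d+m}{m}+c})\big)$.*

(ii) $\#R_d=G_mG_{m+1}P_{d-1}\,\big(1+O(q^{-\binom{d-1+m}{m}+c})\big)$.

(iii) $\#Q_{d,s}=G_mG_{m+1}P_{d-s}\,\big(1+O(q^{-\binom{d-s+m}{m}+c})\big)$.

(iv) *If $d$ is prime, then $\#E_d=(G_m(q^d)-G_m(q))/d$. If $d$ is composite with least prime divisor $\ell$, then*
$$\#E_d=\frac1\ell\,G_{m+1}(q^\ell)\,P_{d/\ell}(q^\ell)\,\big(1+O(q^{-d/5})\big).$$

*Proof.* Theorem 5.2 and Fact 2.1(iv) give $\#C_j\le q^{b(j)+c}$ for all $j$. The integers $b(j)+b(d-j)$ decrease strictly for $j\le d/2$. Hence, for $i=1,2$,
$$\sum_{i\le j\le d-i}\#C_j\cdot\#C_{d-j}=O(q^{b(d-i)+c}).\tag{6.1}$$

(i) By (4.3) with $e=2$ and Fact 2.2, we have $\#A_d=G_{m+1}P_d+O(q^{b(d-1)+c})$. The error term also bounds $\#R_d$, by (6.1). It bounds $\#E_d$ as well, since
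$$\#E_d\le\sum_{1<k\mid d}q^{k(b(d/k)+c)}\le q^{\gamma_2d^{m+1}+O(d^m)}.$$
Finally, $b(d)-b(d-1)=\binom{d+m}{m}$.

(ii) Exactly $G_m\cdot\#I_{d-1}$ cycles are the sum of an $m$-plane and a subvariety of degree $d-1$. Every other reducible cycle is a sum of two cycles of degree at least 2. We conclude by (i) and (6.1).

(iii) Inclusion and exclusion give
$$G_m\cdot\#C_{d-s}-G_m^2\cdot\#C_{d-2s}\le\#Q_{d,s}\le G_m\cdot\#C_{d-s}+\sum_{2\le j\le d/s}\#C_j\cdot\#C_{d-sj}.$$
The function $b(j)+b(d-sj)$ is convex in $j$. For large $d$, it is at most $b(d-2s)-d/2$ at $j=3$ and at $j=d/s$, and hence in between. So $\#Q_{d,s}=G_m\cdot\#C_{d-s}+O(q^{b(d-2s)+c})$, and we apply (i).

(iv) For any prime $\ell\mid d$, the number of subvarieties with exactly $\ell$ geometric components is
$$\frac1\ell\Big(\#A_{d/\ell}\big(\mathbb P^r_{\mathbb F_{q^\ell}}\big)-\#A_{d/\ell}\big(\mathbb P^r_{\mathbb F_q}\big)\Big).$$
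This settles the case of prime $d$.

For composite $d$ we have $\ell\le\sqrt d$. By (i) over $\mathbb F_{q^\ell}$, the first term gives the asserted main term with relative error $O(q^{-d/2})$. The second term has relative size $O(q^{-d/2})$, because $(\ell-1)(b(d/\ell)-1)\ge d$.

At most $q^{k(b(d/k)+c)}$ subvarieties have $k>\ell$ geometric components. The polynomial $b(x)-1$ has nonnegative coefficients, and the coefficient of $x^2$ is at least $1/2$. Therefore
$$\ell\big(b(d/\ell)-1\big)-k\big(b(d/k)+c\big)\ge\frac{d^2}2\Big(\frac1\ell-\frac1k\Big)-(c+1)k.$$
The right-hand side is concave in $k$. For large $d$, it is at least $d/4$ at $k=\ell+1$ and at $k=d$. So these subvarieties contribute a relative error $O(d^2q^{-d/4})$. $\square$

For curves, the probability of being reducible is thus $G_1q^{-d-1}(1+O(q^{-d+c}))$. Its order $q^{-(d-2r+3)}$ agrees with the estimate of Cesaratto, von zur Gathen & Matera (2013) for $q\to\infty$.

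Poonen (2004) proves that the fraction of smooth hypersurfaces of degree $d$ in $\mathbb P^{m+1}$ tends to $\prod_{1\le i\le m+2}(1-q^{-i})$. Together with (i), this gives the following.

**Corollary 6.2.** *For fixed $q$ and $r>m$, the fraction of smooth varieties in $I_d$ tends to $\prod_{1\le i\le m+2}(1-q^{-i})$ as $d\to\infty$.*

## 7 Nondegenerate subvarieties

Let $e=r-m\ge2$, and let $A_d^*\subseteq A_d$ consist of the varieties contained in no hyperplane. These disappear in the error terms of Theorem 6.1, but (4.3) is precise enough to count them. We need the classification of del Pezzo and Bertini, which holds in every characteristic.

**Fact 7.1** (Eisenbud & Harris 1987). *Over an algebraically closed field, a variety of dimension $m+1$ and degree $e$ that spans $\mathbb P^{m+e}$ is one of the following:*

- *a quadric, with $e=2$;*
- *the Veronese surface or a cone over it, with $e=4$;*
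- *a scroll, that is, the image of $\mathbb P(\mathcal E)$ under its tautological linear system, where $\mathcal E=\bigoplus_{i=0}^m\mathcal O_{\mathbb P^1}(n_i)$ with $n_0\ge\dots\ge n_m\ge0$ and $\sum n_i=e$.*

All these varieties are normal. The *ruling* of a scroll is its pencil of $m$-planes given by the fibers of $\mathbb P(\mathcal E)$. It is unique, except that there are two when $e=2$ and $n_1=1$. We sort the varieties of Fact 7.1 that are defined over $\mathbb F_q$ into three types.

- *Type 0:* scrolls with $n_1=0$, that is, cones over a rational normal curve.
- *Type 1:* scrolls with $n_1>0$ and a ruling defined over $\mathbb F_q$.
- *Type 2:* all others.

Let $N_i$ be the number of varieties of type $i$ in $\mathbb P^r$.

**Lemma 7.2.** *Write $p_n=\#\mathrm{PGL}_n(\mathbb F_q)$ and*
$$\Sigma=\frac{G_m}{p_2}\prod_{1\le i\le e}(q^{r+1}-q^i).$$
*Then $N_0=G_{m-1}\,p_{e+1}/p_2$. We have $N_1=\Sigma-N_0$ for $e\ge3$, and $N_1=(\Sigma-N_0)/2$ for $e=2$. Finally,*
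$$N_2=\begin{cases}\dfrac{q^{\binom{r+2}2}-1}{q-1}-\dfrac{G_0(q)^2+G_0(q^2)}2-N_0-N_1&\text{if }e=2,\\[2mm] G_{m-2}\,p_6/p_3&\text{if }e=4,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* A cone is given by its vertex and its base, and projective spaces have no nontrivial forms over $\mathbb F_q$. This gives $N_0$, and $N_2$ for $e=4$. For $e=2$, the sum $N_0+N_1+N_2$ counts all quadrics except those that are geometrically sums of two hyperplanes.

It remains to show that $\Sigma$ counts scrolls together with a ruling over $\mathbb F_q$. These correspond to quotients $\mathcal O^{r+1}\to\mathcal E$ on $\mathbb P^1$ that are bijective on global sections, modulo the free action of $\mathrm{PGL}_2(\mathbb F_q)$. Equivalently, the kernel is a subbundle isomorphic to $\mathcal O(-1)^e$. Such a subbundle is given, up to $\mathrm{GL}_e$, by a pencil $xM+yM'$ of $e\times(r+1)$ matrices that has rank $e$ at every geometric point of $\mathbb P^1$.

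There are $G_m$ choices for $M$ modulo $\mathrm{GL}_e$. In coordinates where $M=(I\mid0)$, the rank condition says that the two blocks of $M'$ form a controllable pair. The number of these is $\prod_{1\le i\le e}(q^{r+1}-q^i)$; see Kocięcki & Przyłuski (1989) and Helmke, Jordan & Lieb (2016). $\square$

**Theorem 7.3.** *Let $e=r-m\ge2$, and write $d=ue+\rho$ with $0\le\rho<e$. Put $\varepsilon=1$ for even $d$ and $\varepsilon=0$ for odd $d$, and*
$$\theta=\begin{cases}\sum_{j\in\mathbb Z}q^{\,j(\rho+1)-ej(j+1)/2}&\text{if }m=1,\\ 2&\text{if }m\ge2\text{ and }\rho=e-1,\\ 1&\text{otherwise.}\end{cases}$$
*With constants depending only on $r$, we have for all $q$ and all $d\ge c$*
$$\#A_d^*=(N_0+\theta N_1+\varepsilon N_2)\,\frac{q^{\beta_e(d)}}{q-1}\,\Big(1+O\big(q^{-d/(2e^2)}\big)\Big).$$

*Proof.* Let $d>e^2$, and write $\beta=\beta_e(d)$. Suppose that $V\in A_d^*$ lies on an $(m+1)$-dimensional $Y$ of degree at most $e$. Then $Y$ is unique, spans $\mathbb P^r$, and is absolutely irreducible by Proposition 3.3(ii). By Fact 2.1(iii), it has degree $e$ and so is of one of the three types. Conversely, for such a $Y$, no member of $A_d(Y)$ lies in a hyperplane, because $d>e$. Theorem 4.2(i) now gives
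$$\#A_d^*=\sum_Y\#A_d(Y)+O\big((qd)^cq^{\beta_{e+1}(d)}\big).$$

There are at most $q^c$ summands, so we may neglect errors of size $(qd)^cq^{\beta-d/e^2}$ in each. By Proposition 3.3(iii), we may then replace $\#A_d(Y)$ by $\sum_D(q^{h^0(D)}-1)/(q-1)$, where $D$ runs through the divisor classes of degree $d$. Classes without an absolutely irreducible member may be omitted. Since the Brauer group of $\mathbb F_q$ vanishes, the classes on $Y$ are the Galois-invariant geometric ones.

*Type 0.* Here $Y\cong\mathbb P(1,1,e,\dots,e)$. There is one class of degree $d$, and it has $h^0=\beta$.

*Type 2.* Either $Y$ is a quadric, of rank at least 5 or with conjugate rulings, or $Y\cong\mathbb P(1,1,1,2,\dots,2)$. In both cases the class group is generated by a class $D_0$ of degree 2. The series $\sum_ah^0(aD_0)w^a$ equals $(1+w)(1-w)^{-m-2}$ in the first case and $(1-w)^{-3}(1-w^2)^{1-m}$ in the second. Both agree with
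$$\sum_a\beta_e(2a)w^a=(1+w)(1-w)^{-2}(1-w^{e/2})^{-m}.$$
So there is one class of degree $d$, with $h^0=\beta$, if $d$ is even, and none if $d$ is odd.

*Type 1.* The map $\mathbb P(\mathcal E)\to Y$ contracts no divisor. So the classes of degree $d$ are $D_a=aH+tF$, where $F$ is the class of the ruling and $t=d-ae$. With $n=(n_0,\dots,n_m)$ and $x^+=\max(x,0)$, we have
$$h^0(D_a)=h^0\big(\mathbb P^1,(\operatorname{Sym}^a\mathcal E)(t)\big)=\sum_{\substack{\alpha\in\mathbb Z_{\ge0}^{m+1}\\ |\alpha|=a}}(\alpha\cdot n+t+1)^+.\tag{7.1}$$
This vanishes unless $0\le a\le d$. When no $\alpha\cdot n+t+1$ is negative, it equals
$$\chi(a)=\binom{a+m}{m}\Big(d+1-\frac{mea}{m+1}\Big)=\sum_{0\le j\le a}\binom{j+m-1}{m-1}(d-je+1).\tag{7.2}$$
In particular, $\chi(u)=\beta$.

First let $m=1$. If $an_1+t<0$, then $D_a$ meets the directrix of degree $n_1$ negatively and has no absolutely irreducible member. The remaining classes are those with $0\le a\le d/(e-n_1)$. They satisfy $h^0(D_a)=\chi(a)$, and
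$$\chi(u+j)=\beta+j(\rho+1)-ej(j+1)/2.$$
The range includes all $j$ with $|j|\le d/e^2$. The other terms of the theta series are negligible, so $Y$ contributes $\theta q^\beta/(q-1)$.

Now let $m\ge2$. The condition $t\ge-1$ holds for $a\le u$, and for $a=u+1$ if $\rho=e-1$. By (7.2), exactly $\theta$ of these classes have $h^0=\beta$. The others have $h^0\le\beta-\binom{u+m-1}{m-1}$.

For $t\le-2$, put $x_i=e\alpha_i+t+1$. Then $\alpha\cdot n+t+1=\sum_i(n_i/e)x_i$. Since $a>u$, we also have $\sum_\alpha x_i^+=\beta$ for every $i$. Thus (7.1) yields
$$\beta-h^0(D_a)=\sum_\alpha\Big[\sum_i\frac{n_i}e\,x_i^+-\Big(\sum_i\frac{n_i}e\,x_i\Big)^+\Big].$$
Every bracket is nonnegative. As $n_0,n_1\ge1$, a bracket is at least $1/e$ when $x_0>0>x_1$. This happens whenever $\alpha_1=0$ and $\alpha_2+\dots+\alpha_m\le u$. Therefore
$$\beta-h^0(D_a)\ge\frac1e\binom{u+m-1}{m-1}\ge\frac d{e^2}.$$
Again $Y$ contributes $\theta q^\beta/(q-1)$, up to a negligible error. $\square$

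For curves in $\mathbb P^3$, we have $\beta_2(d)=\lfloor(d+2)^2/4\rfloor$, and the three types are the quadric cones, the hyperbolic quadrics, and the elliptic quadrics. Over $\mathbb F_2$ they number $N_0=420$, $N_1=280$, and $N_2=168$. So the number of absolutely irreducible nonplanar curves of degree $d$ in $\mathbb P^3$ over $\mathbb F_2$ is asymptotic to $\kappa\cdot2^{\lfloor(d+2)^2/4\rfloor}$, where
$$\kappa=\begin{cases}588+280\sum_{j\in\mathbb Z}2^{-j^2}\approx1184.10&\text{for even }d,\\ 420+280\sum_{j\in\mathbb Z}2^{\,j-j^2}\approx1128.89&\text{for odd }d.\end{cases}$$

Uniformity in $q$ also gives a geometric statement. For curves, this dimension is due to Eisenbud & Harris (1992). Azcue (1992) studies the question in higher dimension, and we claim no priority for the formula.

**Corollary 7.4.** *Let $e=r-m\ge2$, and let $d$ be large in terms of $r$. Over any algebraically closed field, the integral subvarieties of dimension $m$ and degree $d$ that span $\mathbb P^r$ form a family of dimension $\beta_e(d)-1+\delta$. Here $\delta=r(r+3)/2$ if $e=2$ and $d$ is even, and $\delta=e(r+m+2)-3$ otherwise.*

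*Proof.* These varieties are parametrized by an open subscheme of the Hilbert scheme, of finite type over $\mathbb Z$, whose $\mathbb F_q$-points form $A_d^*$. By Lemma 7.2, the sum $N_0+\theta N_1+\varepsilon N_2$ equals $q^\delta$ up to a bounded factor. Theorem 7.3 and the Lang–Weil estimate give the dimension of the fiber over each prime. The fiber in characteristic 0 has the same dimension as almost all of these. $\square$
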